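\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\newcommand{\Hn}{\mathcal H_n}
\newcommand{\eps}{\varepsilon}

\title[Weakly noncollapsed spaces with upper curvature bounds]{Weakly noncollapsed spaces with upper curvature bounds: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kapovitch and Ketterer proved that the density $f$ of a $CD(K,n)$ space $(X,d,f\Hn)$ with an upper curvature bound is constant. We derive this from triangle comparison, the Brunn--Minkowski inequality and a packing argument, without any structure theory.
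\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

De Philippis and Gigli \cite{DG} call an $RCD(K,n)$ space $(X,d,m)$ \emph{noncollapsed} if $m$ is the Hausdorff measure $\Hn$, and \emph{weakly noncollapsed} if $m\ll\Hn$. They conjectured that the two notions differ only by a constant factor in the measure. Under an upper curvature bound this was confirmed by Kapovitch and Ketterer, in the following form.

\begin{theorem}[{\cite[Theorem 1.1]{KK19}}]\label{thm:main}
Let $n\ge2$ and $K,\kappa\in\mathbb R$. Suppose that $(X,d,m)$ is a complete metric measure space with $\supp m=X$ and $m=f\Hn$, where $f\in L^1_{loc}(\Hn)$. If $(X,d)$ is $CBA(\kappa)$ and $(X,d,m)$ is $CD(K,n)$, then $f$ is $\Hn$-almost everywhere equal to a constant.
\end{theorem}

The purpose of this note is to give a short and elementary proof of this theorem.

The original proof starts from the fact that such a space is $RCD(K,n)$ \cite{KK20}, and compares two Laplacians in $DC$ coordinates on its regular set. Han \cite{Han} treated Riemannian manifolds. The conjecture itself was proved with heat kernel methods, by Honda \cite{Honda} for compact spaces and by Brena, Gigli, Honda and Zhu \cite{BGHZ} in general.

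The simplest earlier proof known to us, and the closest to ours, is that of Kapovitch, Kell and Ketterer \cite[Section 6.1]{KKK}. They show that the volume density
\[
\theta(x)=\lim_{r\to0}\frac{m(B_r(x))}{\omega_nr^n}
\]
is constant in the interior of every geodesic. This step is short, but to get from it to the theorem they need two substantial inputs. One is their structure theory of $RCD+CAT$ spaces, by which a geodesic between regular points extends past both ends. The other is the structure theory of $RCD$ spaces, by which almost every point is regular and $\theta=f$ almost everywhere (see \cite{DG}).

Our proof needs neither input, because it deals with $f$ directly and never introduces $\theta$. It does not use the $RCD$ condition, tangent cones, rectifiability, nonbranching or extension of geodesics.

Let us explain the argument for a space which is $CAT(0)$ and $CD(0,n)$. Contract a compact set $A$ along geodesics towards a point $p$ by a factor $t$, and call the result $A_t$. The two curvature conditions give
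\begin{equation}\label{eq:flat}
\Hn(A_t)\le t^n\Hn(A),\qquad m(A_t)\ge t^nm(A).
\end{equation}
Hence, for $b>0$,
\[
\int_{A_t}(f-b)\,d\Hn\ \ge\ t^n\int_A(f-b)\,d\Hn .
\]
If the set $\{f>b\}$ is not null, we choose $A$ inside it. It follows that $\{f>b\}$ has mass at least of order $r^n$ in the $r$-ball around \emph{every} point $p$. A packing argument then shows that its complement is $\Hn$-null. As $b$ is arbitrary, $f$ is constant. For general $K$ and $\kappa$ the same reasoning loses a factor $e^{C\delta^2}$ on balls of diameter $\delta$. A geodesic is covered by $O(1/\delta)$ such balls, so the total loss disappears as $\delta\to0$.

The idea of playing the two curvature bounds against each other by geodesic contraction is due to \cite[Lemma 5.4]{KK20} and \cite{KKK}. Fujioka and Tashiro \cite[Section 6.1]{FT} use both inequalities \eqref{eq:flat} in Busemann spaces with $m=\Hn$. Our contribution is to apply them inside a superlevel set of $f$ and subtract. This yields a Harnack inequality for $f$ itself (Proposition \ref{prop:harnack}).

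Section 2 collects the standard facts that we need. Section 3 contains the Harnack inequality, and Section 4 deduces Theorem \ref{thm:main} from it.

\section{Preliminaries}

As in \cite{KK19}, a metric measure space is a complete separable metric space with a locally finite Borel measure, here always of full support. Geodesics are shortest paths, parametrized on $[0,1]$ with constant speed. We write $B_r(p)$ and $\bar B_r(p)$ for open and closed balls.

\subsection{Curvature-dimension condition}

For the definition of $CD(K,n)$ see \cite{LV,Sturm} or \cite[Section 2.1]{KK19}. The condition is preserved when $K$ is decreased, and multiplying the metric by $\lambda$ replaces $K$ by $K/\lambda^2$. We will therefore only need the case $K=-(n-1)$, where the distortion coefficient is
\[
\tau^{(t)}(\delta)=t^{1/n}\Bigl(\frac{\sinh t\delta}{\sinh\delta}\Bigr)^{1-1/n},\qquad 0<t<1,\ \delta>0.
\]
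Since $\sinh t\delta\ge t\delta$ and $\sinh\delta\le\delta e^{\delta^2}$, we have
\begin{equation}\label{eq:tau}
\tau^{(t)}(\delta)\ge te^{-\delta^2}.
\end{equation}

\begin{theorem}[Sturm {\cite[Section 2]{Sturm}}]\label{thm:BM}
Let $(X,d,m)$ be $CD(-(n-1),n)$.
\begin{enumerate}
\item[(i)] $X$ is a geodesic space, and bounded sets have finite measure.
\item[(ii)] Let $A_0,A_1$ be Borel sets of positive measure with $d(x,y)\le\delta$ for all $x\in A_0$ and $y\in A_1$. Let $0<t<1$, and let $M$ be a Borel set containing $\gamma(t)$ for every geodesic $\gamma$ from $A_0$ to $A_1$. Then
\[
m(M)^{1/n}\ge\tau^{(1-t)}(\delta)\,m(A_0)^{1/n}+\tau^{(t)}(\delta)\,m(A_1)^{1/n}.
\]
\end{enumerate}
\end{theorem}

Part (ii) is the Brunn--Minkowski inequality \cite[Proposition 2.1]{Sturm}. It is the defining inequality of $CD$ for the normalized restrictions of $m$ to $A_0$ and $A_1$, followed by Jensen's inequality.

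\subsection{Spaces with upper curvature bounds}

A space is $CBA(\kappa)$ if each point has a neighborhood which is $CAT(\kappa)$ in the induced metric; see \cite[Chapter II.1]{BH}. This condition is preserved when $\kappa$ is increased, and multiplying the metric by $\lambda$ replaces $\kappa$ by $\kappa/\lambda^2$. Let $X$ be a geodesic $CBA(1)$ space.

\begin{definition}
Let $0<\delta\le1$. An open set $U\subset X$ is \emph{$\delta$-small} if $\diam U\le\delta$ and the closed $\delta$-neighborhood of $U$ lies in a $CAT(1)$ subset of $X$.
\end{definition}

Let $U$ be $\delta$-small. Any geodesic between points $p,x\in U$ stays in that $CAT(1)$ subset and is shorter than $\pi$, so it is unique. For $0<t<1$ we denote its point at time $t$ by $\Phi_{p,t}(x)$. Thus $d(p,\Phi_{p,t}(x))=t\,d(p,x)$ and $\Phi_{p,t}(x)=\Phi_{x,1-t}(p)$.

\begin{lemma}\label{lem:lip}
If $U$ is $\delta$-small and $p\in U$, then $\Phi_{p,t}\colon U\to X$ is $te^{\delta^2}$-Lipschitz.
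\end{lemma}

\begin{proof}
Let $x,y\in U$, and let $\bar p\bar x\bar y$ be a comparison triangle for $pxy$ in the unit sphere. The side $[\bar x\bar y]$ lies in the convex ball $\bar B_\delta(\bar p)$. In polar coordinates at $\bar p$ the spherical metric is $d\rho^2+\sin^2\!\rho\,d\varphi^2$. On this ball the map $(\rho,\varphi)\mapsto(t\rho,\varphi)$ stretches radial vectors by $t$, and vectors orthogonal to them by
\[
\frac{\sin t\rho}{\sin\rho}\le\frac{t\delta}{\sin\delta}\le\frac{t}{1-\delta^2/6}\le te^{\delta^2}.
\]
The image of $[\bar x\bar y]$ therefore has length at most $te^{\delta^2}d(x,y)$. It joins the comparison points of $\Phi_{p,t}(x)$ and $\Phi_{p,t}(y)$, so the $CAT(1)$ inequality gives the claim.
\end{proof}

\subsection{Hausdorff measure}

An $L$-Lipschitz map increases $\Hn$ by a factor of at most $L^n$. We also need an easy case of a standard density estimate (compare \cite[Theorem 2.4.3]{AT}).

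\begin{lemma}\label{lem:pack}
Let $U$ be a bounded open subset of a metric space $X$, and let $\nu$ be a Borel measure on $X$ with $\nu(U)<\infty$. Suppose there are $c,r_0>0$ such that $\nu(\bar B_r(p))\ge cr^n$ for all $p\in U$ and $0<r<r_0$. Then every $\nu$-null Borel subset of $U$ is $\Hn$-null.
\end{lemma}

\begin{proof}
Let $W\subset U$ be open, and put $W_s=\{x:d(x,X\setminus W)>s\}$ for $s>0$. Let $r<\min\{s,r_0\}$. Closed $r$-balls centered in $W_s$ lie in $W$, so a disjoint family of them has at most $\nu(W)/(cr^n)$ members. Doubling the radii in a maximal such family gives a cover of $W_s$. Letting $r\to0$ we get $\Hn(W_s)\le C\nu(W)$ with $C=C(n,c)$, and letting $s\to0$ we get $\Hn(W)\le C\nu(W)$. The lemma follows because the finite measure $\nu|_U$ is outer regular.
\end{proof}

\section{Contraction in CD+CAT spaces}

In this section $(X,d,m)$ is $CD(-(n-1),n)$ and $CBA(1)$, and $U\subset X$ is $\delta$-small.

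\begin{lemma}\label{lem:contract}
Let $p\in U$, let $0<t<1$, and let $A\subset U$ be compact with $m(A)>0$. Then $A_t=\Phi_{p,t}(A)$ is a compact subset of $\bar B_{t\delta}(p)$, and
\begin{equation}\label{eq:two}
\Hn(A_t)\le t^ne^{n\delta^2}\Hn(A),\qquad m(A_t)\ge t^ne^{-n\delta^2}m(A).
\end{equation}
\end{lemma}

\begin{proof}
Everything but the last inequality is immediate from Lemma \ref{lem:lip}. Take $\eps>0$ with $B_\eps(p)\subset U$. For $q\in B_\eps(p)$ and $x\in A$, Lemma \ref{lem:lip} gives
\[
d\bigl(\Phi_{q,t}(x),\Phi_{p,t}(x)\bigr)=d\bigl(\Phi_{x,1-t}(q),\Phi_{x,1-t}(p)\bigr)\le3\eps .
\]
So Theorem \ref{thm:BM}(ii) applies to $A_0=B_\eps(p)$, $A_1=A$ and the closed $3\eps$-neighborhood $M_\eps$ of $A_t$. Dropping the first term and using \eqref{eq:tau}, we obtain $m(M_\eps)\ge t^ne^{-n\delta^2}m(A)$. The sets $M_\eps$ have finite measure and decrease to $A_t$ as $\eps\to0$.
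\end{proof}

The next proposition is the key step.

\begin{proposition}[Harnack inequality]\label{prop:harnack}
Suppose that $m=f\Hn$ with $f\ge0$ Borel, and let $b>0$. If $f>b$ on a subset of $U$ of positive $\Hn$-measure, then
\[
f>e^{-2n\delta^2}b\qquad\Hn\text{-a.e. in }U.
\]
\end{proposition}

\begin{proof}
The set $U\cap\{f>b\}$ has positive finite $m$-measure. By inner regularity it contains a compact set $A$ with $m(A)>0$. Then $0<\Hn(A)\le m(A)/b<\infty$, and
\[
\eta:=m(A)-b\,\Hn(A)=\int_A(f-b)\,d\Hn>0.
\]
Put $a=e^{-2n\delta^2}b$, and let $\nu$ be the restriction of $m$ to $\{f>a\}$, so that $m\le\nu+a\Hn$. For every $p\in U$ and $0<t<1$, Lemma \ref{lem:contract} gives
\[
\nu\bigl(\bar B_{t\delta}(p)\bigr)\ \ge\ \nu(A_t)\ \ge\ m(A_t)-a\,\Hn(A_t)\ \ge\ t^ne^{-n\delta^2}\eta .
\]
Thus Lemma \ref{lem:pack} applies to $\nu$. The set $U\cap\{f\le a\}$ is $\nu$-null, and hence it is $\Hn$-null.
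\end{proof}

\section{Proof of the main theorem}

{\bf 0.} Rescaling the metric changes $f$ by a constant factor, so we may assume that $X$ is $CD(-(n-1),n)$ and $CBA(1)$. We may also assume that $f\ge0$ is Borel, since $\Hn$ is Borel regular and $\sigma$-finite on $\{f>0\}$. Below, ``positive measure'' and ``a.e.'' refer to $\Hn$. Every nonempty open set has positive measure, because $\supp m=X$ and $m\ll\Hn$.

\medskip
{\bf 1.} Suppose that $f$ is not a.e. constant. Then there are $0<a<b$ such that both $\{f>b\}$ and $\{f<a\}$ have positive measure. By separability there is a point $x$ all of whose neighborhoods meet $\{f>b\}$ in positive measure; otherwise countably many null sets would cover $\{f>b\}$. Choose $y$ in the same way for $\{f<a\}$.

Let $\gamma$ be a geodesic from $x$ to $y$, and fix $L>d(x,y)$. For $k\in\mathbb N$ put
\[
\delta=2L/k,\qquad U_i=B_{L/k}\bigl(\gamma(i/k)\bigr),\quad i=0,\dots,k.
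\]
The image of $\gamma$ is compact and is covered by the interiors of $CAT(1)$ subsets. By the Lebesgue number lemma, all the $U_i$ are $\delta$-small once $k$ is large. Each $U_i\cap U_{i+1}$ is open and contains $\gamma(i/k)$, so it has positive measure.

\medskip
{\bf 2.} By the choice of $x$, Proposition \ref{prop:harnack} gives $f>e^{-2n\delta^2}b$ a.e. in $U_0$. In particular this holds on a subset of $U_1$ of positive measure, and we can apply the proposition again. By induction,
\[
f>e^{-2n(i+1)\delta^2}b\qquad\text{a.e. in }U_i,\quad i=0,\dots,k.
\]
Since $U_k$ meets $\{f<a\}$ in positive measure, it follows that
\[
a>b\exp\Bigl(-8nL^2\,\frac{k+1}{k^2}\Bigr).
\]
Letting $k\to\infty$ we get $a\ge b$, a contradiction. \qed

\begin{remark}
The proof does not use that $n$ is an integer. The bound $\kappa$ may also vary from point to point, since one can choose $\gamma$ first and rescale afterwards. In particular the result applies to every complete Riemannian manifold.
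\end{remark}

\begin{remark}
Apart from Theorem \ref{thm:BM}(i), the curvature assumptions enter only through \eqref{eq:two}. The first inequality there also holds in locally Busemann convex spaces, where $\Phi_{p,t}$ is $t$-Lipschitz. The second inequality and Theorem \ref{thm:BM}(i) also follow from the measure contraction property $MCP(-(n-1),n)$ of \cite{Ohta}. So Theorem \ref{thm:main} remains true with either or both of these replacements. For $MCP+CAT$ spaces this extension was pointed out in \cite[Section 6.1]{KKK}.
\end{remark}

\end{document}
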